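# A proof of universality in the time-convolutionless mode-coupling dynamics of fragile liquids and strong liquids

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tokuyama found numerically that his scaled time-convolutionless mode-coupling equation gives the same dynamics for liquids of the same type when their scaled diffusion coefficients $D$ agree. We analyze this equation rigorously, with its inertial term and at arbitrary positive friction $\zeta$. An exact linear representation on trees gives explicit two-sided bounds between the inertial and the overdamped solutions at every coupling $\kappa$. We then prove that diffusion stops at an explicit $\kappa_c$, and that $\zeta D$ lies between constant multiples of $(1-\kappa/\kappa_c)^{\gamma}$ with $\gamma=1/(2a)+1/(2b)$. As $\kappa\uparrow\kappa_c$, the scattering function on the time scale $1/D$ converges to a single master function, uniformly for $\zeta$ bounded away from zero. No scaling ansatz is made, and the friction coefficients of different liquids need not agree. The master function has a convergent von Schweidler series and determines both parameters of the memory function. The fragile and strong parameters give $\gamma\simeq2.04$ and $2.11$.

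*Key words:* Critical exponents; Glass transition; Master function; Time-convolutionless mode-coupling theory; Universality

## 1 Introduction

The time-convolutionless mode-coupling theory (TMCT) [1] describes a glass-forming liquid by an equation for the logarithm of the intermediate scattering function. Tokuyama [2,3] reduced it to a scalar equation with a simplified memory function and fitted its parameters to four simulations. The fitted parameters, including the friction, fell on one set of curves against $D$ for fragile liquids and on another for strong liquids. From this he concluded that each type has one solution at a given $D$. The evidence is numerical, and the power law for $D$ was adopted by analogy with the mode-coupling theory (MCT) [4].

The closest analytical work is that of Götze and Schilling [5], who derived the MCT scaling laws for TMCT. Kimura [6] has recently rederived the exponent parameter and tested it numerically for hard spheres. The exponent relations used below are due to Refs. [4–6]. Those derivations assume a scaling form, drop the inertial and frictional terms, and check consistency afterwards. The independence of structural relaxation from the short-time dynamics has been obtained on the same basis [7]. The rigorous results known to us for MCT concern existence, uniqueness, positivity, exponential decay in the overdamped liquid, and long-time limits [8–10]. We know of no proof, for either theory, that the solution of the initial-value problem has the anomalous exponents or converges to a unique $\alpha$-relaxation function.

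In the present paper we prove both statements for Tokuyama's equation, including its underdamped regime. We also obtain explicit bounds on the effect of inertia that hold at any distance from the transition. Section 2 states the results and Section 3 proves them.

## 2 Basic equations

Let $f(\tau)=e^{-K(\tau)}$ be the normalized scattering function at the first peak of the structure factor, with $\tau$ the scaled time. The equation of Refs. [2,3] is

$$
K''(\tau)=1-\zeta K'(\tau)-\kappa\int_0^\tau F(K(\tau-s))K'(s)\,ds,\qquad F(K)=\frac{e^{-K}}{(1+\mu K)^{\nu}},\tag{1}
$$

with $K(0)=K'(0)=0$ and $\zeta,\kappa,\mu,\nu>0$. In the deeply supercooled state, Ref. [3] uses the constants $(\mu,\nu)=(1.8,\,2.230)$ for (F) fragile liquids and $(3.2,\,2.451)$ for (S) strong liquids. We keep $(\mu,\nu)$ fixed but arbitrary. As a reference we use the overdamped (Brownian) equation with unit friction,

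$$
K_B'(\tau)=1-\kappa\int_0^\tau F(K_B(\tau-s))K_B'(s)\,ds,\qquad K_B(0)=0.\tag{2}
$$

We write $\hat K(z)=\int_0^\infty e^{-z\tau}K\,d\tau$ and $\tilde K=z\hat K$, and likewise for other functions. The diffusion coefficients are

$$
D=\lim_{z\downarrow0}z\tilde K(z)=\frac1{\zeta+\kappa\int_0^\infty F(K)d\tau},\qquad
D_B=\lim_{z\downarrow0}z\tilde K_B(z)=\frac1{1+\kappa\int_0^\infty F(K_B)d\tau}.\tag{3}
$$

The function $KF(K)$ has a single maximum, at the root $K_c\in(0,1)$ of $\mu K^2+[1+(\nu-1)\mu]K=1$. We put

$$
\kappa_c=\frac1{K_cF(K_c)},\qquad \varepsilon=1-\frac\kappa{\kappa_c},\qquad
\lambda=\frac{K_c^2F''(K_c)}{2F(K_c)}=\frac12+\frac{(1-K_c)^2}{2\nu}.\tag{4}
$$

Since $1-K_c=\nu\mu K_c/(1+\mu K_c)$, we have $1/2<\lambda<1$. The exponents $0<a<1/2$, $0<b<1$ and $\gamma$ are defined by

$$
\frac{\Gamma(1-a)^2}{\Gamma(1-2a)}=\lambda=\frac{\Gamma(1+b)^2}{\Gamma(1+2b)},\qquad \gamma=\frac1{2a}+\frac1{2b}.\tag{5}
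$$

Fix any $\zeta_1>0$. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\mu,\nu,\zeta_1$, and $X\asymp Y$ means $cY\le X\le CY$. We prove three results.

**(R1) Bounds on the effect of inertia.** *For all $\zeta,\kappa>0$, Eqs. (1) and (2) have unique global solutions, and these are nonnegative. With $\zeta_+=\zeta+(1+\mu\nu)/\zeta$, for all $z>0$,*

$$
\frac{\zeta}{\zeta+z}\tilde K_B(\zeta_+z)\le\tilde K(z)\le\tilde K_B(\zeta z),\qquad\text{and hence}\qquad \frac{D_B}{\zeta_+}\le D\le\frac{D_B}{\zeta}.\tag{6}
$$

**(R2) Critical point and exponents.** *Let $\zeta\ge\zeta_1$. For $\kappa\ge\kappa_c$ we have $D=0$ and $K\le2K_c$. At $\kappa=\kappa_c$ we have $K_c-\tilde K(z)\asymp(\zeta z)^a$ for $0<\zeta z\le1$. For $\kappa<\kappa_c$ we have $K(\tau)/\tau\to D$ and*

$$
\zeta D\asymp\varepsilon^{\gamma}.\tag{7}
$$

*Every $D\in(0,1/\zeta)$ is attained at some $\kappa<\kappa_c$.*

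**(R3) Universality.** *There is a concave function $\mathcal K$, depending only on $(\mu,\nu)$, such that for every $t_0>0$,*

$$
\lim_{\varepsilon\downarrow0}\ \sup_{\zeta\ge\zeta_1}\ \sup_{t\ge t_0}\big|f(t/D)-e^{-\mathcal K(t)}\big|=0.\tag{8}
$$

*For small $t$ it is given by a convergent series $\mathcal K(t)=K_c+\sum_{n\ge1}B_nt^{nb}$ with $B_1>0$. Different pairs $(\mu,\nu)$ give different functions $\mathcal K$, even after a rescaling of time.*

By Eq. (7), the limit in Eq. (8) is equivalent to $\zeta D\downarrow0$. It therefore covers every way of choosing $\kappa$ to reproduce a given small $D$.

## 3 Analytical solutions

### 3.1 A linear representation on trees

The function $F$ is completely monotone. Thus $F(K)=\int e^{-rK}\varrho(dr)$, where $\varrho$ is a probability measure with mean $\chi=1+\mu\nu$. For $0<\eta\le1$ and $0\le K\le2/\eta$ this gives

$$
\kappa F(K)=\sum_{n\ge0}\alpha_n^2(1-\eta K)^n,\qquad \alpha_n^2=\kappa\int e^{-r/\eta}\frac{(r/\eta)^n}{n!}\varrho(dr),
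$$

with $\sum\alpha_n^2=\kappa$ and $\eta\sum n\alpha_n^2=\kappa\chi$. We truncate at $n\le n_*$ and set $\kappa_*=\sum_{n\le n_*}\alpha_n^2$. Truncation lowers the mean, so $\eta\sum_{n\le n_*}n\alpha_n^2\le\kappa_*\chi$.

Consider rooted ordered trees of depth at most $j$. Each vertex is an $x$-leaf, a $v$-leaf, or a branching vertex with $n\in\{0,\dots,n_*\}$ children. Vertices at depth $j$ are $x$-leaves. We take these trees as an orthonormal basis of a finite-dimensional space. Let $\mathsf x$ and $\mathsf v$ be the trees consisting of a single leaf, and let the operator $N$ count $v$-leaves.

For each vertex address $i$ of depth less than $j$, define $d_i$ on a tree as follows.

- If $i$ is an $x$-leaf, turn it into a $v$-leaf and multiply by $\sqrt\eta$.
- If $i$ is a branching vertex whose $n$ children are all $x$-leaves, delete them, turn $i$ into a $v$-leaf, and multiply by $\alpha_n$.
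- In all other cases the result is zero.

We set

$$
d=\sum_id_i,\qquad L=\zeta N+d^*-d,\qquad \ell=d^*d\big|_{\ker N},
$$

$$
\eta K^{(j)}(\tau)=1-\langle\mathsf x,e^{-\tau L}\mathsf x\rangle,\qquad \eta K_B^{(j)}(\tau)=1-\langle\mathsf x,e^{-\tau\ell}\mathsf x\rangle.\tag{9}
$$

Both semigroups are contractions, so these functions take values in $[0,2/\eta]$.

We first show that they approximate $K$ and $K_B$. At depth $j+1$, the vector $\mathsf v$ is coupled by $L$ only to

$$
\mathsf e=d^*\mathsf v=\sqrt\eta\,\mathsf x+\sum_{n\le n_*}\alpha_n\mathsf x^{\otimes n},
$$

where $\mathsf x^{\otimes n}$ is a root with $n$ $x$-leaves. Let $L'$ be the compression of $L$ to $\mathsf v^\perp$. It annihilates $\mathsf x$. On trees whose root has $n$ children, it is a sum of $n$ independent copies of the depth-$j$ operator. Therefore

$$
m(\tau):=\langle\mathsf e,e^{-\tau L'}\mathsf e\rangle=\eta+\sum_{n\le n_*}\alpha_n^2\big(1-\eta K^{(j)}(\tau)\big)^n .
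$$

Since $L^*\mathsf x=-L\mathsf x=\sqrt\eta\,\mathsf v$, the second derivative of $K^{(j+1)}$ is $Z(\tau)=\langle\mathsf v,e^{-\tau L}\mathsf v\rangle$. The Schur complement formula gives $\hat Z=1/(z+\zeta+\hat m)$. Thus $K^{(j+1)}$ solves Eq. (1) with $m$ in place of $\kappa F(K)$. Similarly, $\ell$ is $|\mathsf e\rangle\langle\mathsf e|$ plus independent copies on the subtrees, and the rank-one resolvent formula gives the same statement for $K_B^{(j+1)}$ and Eq. (2).

The kernel $m$ is bounded by $\kappa+1$. It differs from $\kappa F(K^{(j)})$ by at most $r=\eta+\kappa-\kappa_*$. By Gronwall's inequality, solutions with two such kernels differ on a bounded interval by at most $C'\int_0^\tau|m_1-m_2|$, where $C'$ is independent of $\eta,n_*,j$. Since $F$ is Lipschitz on $[0,\infty)$, iteration shows that two approximants of depth at least $j$, with errors $r_1$ and $r_2$, differ by $O(r_1+r_2+C''^{\,j}/j!)$.

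Hence, as $j\to\infty$ and $r\to0$, the approximants converge locally uniformly to nonnegative solutions of Eqs. (1) and (2). The same estimate gives uniqueness and continuous dependence on $\kappa$. The bounds $|Z|\le1$ and $0\le K_B'\le1$ imply that the Laplace transforms and their derivatives also converge.

Two properties pass to the limit. First, $K_B'$ is completely monotone by Eq. (9), so $K_B$ is concave and $K_B'>0$. Second, $Z(|\tau|)$ is positive definite, so $K(\tau)=\int(1-\cos\omega\tau)\,\omega^{-2}\pi(d\omega)$ for a probability measure $\pi$. Now $\tilde K(z)=\int(z^2+\omega^2)^{-1}\pi(d\omega)$, $1-\cos y\le\min(2,y^2/2)$ and $\sin^2y\le2(1-\cos y)$. It follows that

$$
K(\tau)\le\big(2+\tfrac12z^2\tau^2\big)\tilde K(z),\qquad K'(\tau)^2\le2K(\tau).\tag{10}
$$

### 3.2 Inertial versus overdamped dynamics

We now prove Eq. (6). The argument adapts ideas from hypocoercivity [11] and from truncated resolvent estimates [12]. Bounds of a similar form are known for one Langevin particle in a periodic potential [13]. The point needed here is an estimate that is uniform in the size of the trees:

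$$
\|d^2u\|^2\le2\|\ell u\|^2+2\chi\|du\|^2\qquad(u\in\ker N).\tag{11}
$$

Trees with different sets of $v$-leaves are orthogonal. Hence $\|du\|^2=\sum\|d_iu\|^2$ and $\ell=\sum\ell_i$ with $\ell_i=d_i^*d_i$. We split $\|\ell u\|^2=\sum_{i,i'}\langle\ell_iu,\ell_{i'}u\rangle$ into four parts.

1. The terms $i=i'$ give $(\eta+\kappa_*)\|du\|^2$.
2. If neither address is an ancestor of the other, then $d_i$ commutes with $d_{i'}$ and $d_{i'}^*$, and the term equals $\|d_id_{i'}u\|^2$. For all other pairs $d_id_{i'}=0$. These terms therefore sum to $\frac12\|d^2u\|^2$.
3. If $i'$ is a descendant of $i$ but not a child, then $d_{i'}d_i^*=0$ and the term vanishes.
4. For a child $i'$ of $i$, the term is $\langle d_{i'}d_i^*d_iu,d_{i'}u\rangle$. Summing over the children,
$$\sum_{i'}\|d_{i'}d_i^*d_iu\|^2\le\eta\sum_{n\le n_*}n\alpha_n^2\,\|d_iu\|^2\le\kappa_*\chi\|d_iu\|^2 .$$
By the Cauchy–Schwarz inequality, these terms, taken in both orders, sum to at least $-2\sqrt{\kappa_*\chi}\,\|du\|^2$.

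Since $\kappa_*-2\sqrt{\kappa_*\chi}\ge-\chi$, Eq. (11) follows.

For $z>0$ let $h=(z+L)^{-1}\mathsf x$, and let $h_n$ be its component with $N=n$. Then

$$
\mathcal E:=\langle\mathsf x,h\rangle=\sum_n(z+n\zeta)\|h_n\|^2,\qquad zh_0+d^*h_1=\mathsf x,\qquad dh_0=(z+\zeta)h_1+d^*h_2.\tag{12}
$$

For the approximants, $\eta\tilde K(z)=1-z\mathcal E$ and $\eta\tilde K_B(z)=\langle\mathsf x,\ell(z+\ell)^{-1}\mathsf x\rangle$. The latter decreases with $z$.

Pairing the second identity of Eq. (12) with $u\in\ker N$ gives

$$
\langle\mathsf x,u\rangle^2\le\mathcal E\,\big\langle u,[z+\ell/(z+\zeta)]u\big\rangle .
$$

The choice $u=[z+\ell/(z+\zeta)]^{-1}\mathsf x$ yields $\mathcal E\ge\langle\mathsf x,u\rangle$. This means $\tilde K(z)\le\tilde K_B(z(z+\zeta))\le\tilde K_B(\zeta z)$.

Pairing the third identity with $du$ and using Eq. (11) gives

$$
\langle\ell u,h_0\rangle^2\le\Big[(z+\zeta)\|du\|^2+\frac{\|d^2u\|^2}{2\zeta}\Big]\big(\mathcal E-z\|h_0\|^2\big)
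\le\big\langle u,\ell(z+\zeta_++\ell/\zeta)u\big\rangle\big(\mathcal E-z\|h_0\|^2\big).
$$

Take $u=(z+\zeta_++\ell/\zeta)^{-1}h_0$ and put $S=\ell(z+\zeta_++\ell/\zeta)^{-1}$. We obtain $\langle h_0,(z+S)h_0\rangle\le\mathcal E=\langle\mathsf x,h_0\rangle$. The Cauchy–Schwarz inequality then gives $\mathcal E\le\langle\mathsf x,(z+S)^{-1}\mathsf x\rangle$, that is,

$$
\tilde K(z)\ge\frac\zeta{\zeta+z}\tilde K_B\Big(z\zeta+\frac{z\chi}{\zeta+z}\Big)\ge\frac\zeta{\zeta+z}\tilde K_B(\zeta_+z).
$$

Neither bound involves $\eta$, $n_*$ or $j$. This proves (R1).

### 3.3 Critical point and exponents

Let $P(k)$ be the time at which $K_B$ reaches $K_c+k$, for $k\ge-K_c$. Define

$$
W(k)=-\kappa F'(K_c+k),\qquad\Delta(k)=1-\kappa(K_c+k)F(K_c+k)\ge\varepsilon .
$$

For a nondecreasing function $U$ let

$$
Q[U](k)=\iint_{-K_c<x,y<k}W(y)\,\mathbf 1\{U(x)+U(y)>U(k)\}\,dx\,dy .
$$

In Eq. (2), put $\tau=P(k)$ and $s=P(x)$, and write

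$$
\kappa F(K_B(\tau-s))=\kappa F(K_B(\tau))+\int W(y)\mathbf 1\{\tau-s<P(y)<\tau\}\,dy .
$$

The equation becomes

$$
\frac1{P'(k)}+Q[P](k)=\Delta(k).\tag{13}
$$

The quantity $Q[U](k)$ depends only on the ratios $U(x)/U(k)$ and increases with them. This provides a comparison principle.

If $\kappa\ge\kappa_c$, then $\Delta(0)\le0$, whereas the left side of Eq. (13) is positive. So $K_B$ never reaches $K_c$. Equations (6) and (10) with $z\to0$ then give $D=0$ and $K\le2K_c$.

Now let $\varepsilon>0$ and $Y(\tau)=1+\kappa\int_0^\tau F(K_B)ds$. Write Eq. (2) at time $2\tau$ and split the integral at $\tau$. Since $K_B'$ and $F(K_B)$ decrease, we get $\Delta(K_B(\tau)-K_c)\le K_B'(\tau)Y(\tau)$. Thus $K_B'\ge\varepsilon/(1+\kappa\tau)$, so $K_B\to\infty$. Also $d\ln Y/dk\le\kappa F/\Delta$, which gives

$$
\frac1{D_B}\le Y(P(k))\exp\int_k^\infty\frac{\kappa F(K_c+x)}{\Delta(x)}dx.\tag{14}
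$$

The choice $k=-K_c$ shows that $e^{-\kappa_c/\varepsilon}\le D_B\le1$. It therefore suffices to treat small $\varepsilon$.

Put $\sigma=\sqrt\varepsilon$ and $w=K_c^{-2}$. On $[-K_c,1]$ we have

$$
W=w+O(|k|+\varepsilon),\quad W\asymp1,\quad \Delta=(1-\lambda)wk^2+O(|k|^3+\varepsilon),\quad\Delta\asymp\varepsilon+k^2.\tag{15}
$$

We shall prove that

$$
P(k)\asymp\Theta(k)\quad\text{on }[-K_c/2,1],\qquad
\Theta(k)=\begin{cases}|k|^{-1/a},&k\le-\sigma,\\ \sigma^{-1/a},&|k|\le\sigma,\\ \sigma^{-1/a}(k/\sigma)^{1/b},&k\ge\sigma.\end{cases}\tag{16}
$$

Let $Q_-\le Q$ denote the integral restricted to $x,y>-K_c/2$, and let $E(k)=|k|+\varepsilon/k^2$. Steps 1 and 2 hold for both $Q$ and $Q_-$.

*Step 1: $\Theta$ is an approximate solution.* We claim that for $4\sigma\le|k|\le K_c/4$,

$$
Q[\Theta](k)=\Delta(k)+O\big(k^2E(k)\big).\tag{17}
$$

For $k<0$, ignore the lower cutoff at first. The section of the integration region at $y=ku$, $u>1$, has length $|k|I(u)$, where $I(u)=(1-u^{-1/a})^{-a}-1$. The beta integral gives

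$$
\int_1^\infty I\,du=a\int_0^1s^{-a-1}\big[(1-s)^{-a}-1\big]ds=1-\lambda .
$$

Moreover $\int_1^\infty uI\,du<\infty$, because $a<1/2$. The cutoff and the variation of $W$ therefore contribute $O(|k|^3+\varepsilon)$.

For $k>0$, the pure power $\max(x,0)^{1/b}$ gives a region of area $k^2[1-\Gamma(1+b)^2/\Gamma(1+2b)]=(1-\lambda)k^2$. The region for $\Theta$ contains it and differs from it only where $x$ or $y$ is below $\sigma$. The section at $y<\sigma$ has length $k[1-(1-\Theta(y)/\Theta(k))^b]\le k\Theta(y)/\Theta(k)$. Since $\int_{-K_c}^\sigma\Theta\le C\sigma^{1-1/a}$, the extra area is at most $Ck\sigma(\sigma/k)^{1/b}\le C\varepsilon$. With Eq. (15) this proves Eq. (17).

*Step 2: bounded corrections give strict barriers.* For $A>0$ let

$$
\rho(k)=\exp\Big(A\int_{-K_c}^k\Big[1+\frac{\varepsilon}{(|x|+\sigma)^3}\Big]dx\Big),\qquad1\le\rho\le e^{3A}\ \text{ on }[-K_c,1].
$$

Use the coordinates $s=\Theta(x)/\Theta(k)$ and $s'=\Theta(y)/\Theta(k)$ on the square $[1/4,3/4]^2$. There $x$ and $y$ lie on the same power-law branch as $k$, at distance at least $c|k|$ from it. Consequently $W\,dx\,dy\ge ck^2ds\,ds'$, and both $\rho(k)/\rho(x)$ and $\rho(k)/\rho(y)$ are at least $1+q$, with $q=cAE(k)$.

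Replacing $\Theta$ by $\Theta\rho$ only shrinks the integration region, and it removes the strip $1<s+s'\le1+q$ of the square. Replacing $\Theta$ by $\Theta/\rho$ only enlarges the region, and it adds the strip $(1+q)^{-1}<s+s'\le1$. If $q\le1/4$, each strip has weight at least $cAk^2E(k)$.

Choose $A$ so large that this weight dominates the error in Eq. (17). Then choose $\Lambda\ge4/K_c$ so large that $q\le1/4$ on $\mathcal G=\{\Lambda\sigma\le|k|\le1/\Lambda\}$, and take $\sigma<\Lambda^{-2}$. We obtain

$$
Q[\Theta\rho]\le\Delta-k^2E,\qquad Q_-[\Theta/\rho]>\Delta\qquad\text{on }\mathcal G.\tag{18}
$$

*Step 3: lower bound.* Suppose that at some $k\in\mathcal G$ the ratio $P\rho/\Theta$ equals its minimum over $[-K_c/2,k]$. Then $Q[P](k)\ge Q_-[\Theta/\rho](k)>\Delta(k)$, contradicting Eq. (13). So the running minimum can decrease only on the three intervals outside $\mathcal G$. On each of them $P\rho$ increases and $\Theta$ changes by a bounded factor. Since $P(-K_c/2)\ge K_c/2$, we get $P\ge c\Theta$.

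*Step 4: upper bound.* Suppose that at some $k\in\mathcal G$ the ratio $P/(\Theta\rho)$ exceeds 1 and equals its maximum over $[-K_c,k]$. Then $Q[P](k)\le Q[\Theta\rho](k)$. Also $P'/P\ge\Theta'/\Theta\ge1/|k|$ and $P>\Theta\ge k^{-2}$, so $1/P'<|k|^3\le k^2E$. Equations (13) and (18) then contradict each other. Hence a bound $P\le C\Theta$ propagates through each component of $\mathcal G$.

It remains to cross the three intervals $[k',k'']$ of $[-K_c,1]$ outside $\mathcal G$. Put $\delta=\sigma$ for the middle one and $\delta=1$ for the other two. In each case $\Delta\ge c\delta^2$ on the interval, and

$$
k''-k'\le C\delta,\qquad \delta\,\Theta(k')\ge c,\qquad\int_{-K_c}^{k'}\Theta\le C\delta\,\Theta(k').
$$

In $Q[P]$ at time $\tau$, one of $P(x)$ and $P(y)$ exceeds $\tau/2$. Equation (13) and the concavity of $K_B$ therefore give

$$
\Delta(K_B(\tau)-K_c)\le CK_B'(\tau/2)\Big[1+\int_0^\tau sK_B'(s)ds\Big].
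$$

Assume $P\le C\Theta$ up to $k'$, and let $\tau_*=\max(P(k'),\Theta(k'))$. The integral in the bracket equals $\int P\,dk$, so the bracket is at most $C\delta\tau$ for $\tau_*\le\tau\le P(k'')$. Thus $K_B'(\tau/2)\ge c\delta/\tau$ there. If $P(k'')>2\tau_*$, integration from $2\tau_*$ gives $C\delta\ge c\delta\ln[P(k'')/(2\tau_*)]$. In either case $P(k'')\le C\Theta(k')$. This completes the proof of Eq. (16).

Now $\Theta(1)=\varepsilon^{-\gamma}$. Concavity gives $D_B\le(K_c+1)/P(1)$. Equation (14) at $k=1$ gives $1/D_B\le CP(1)$, since $\Delta\ge c$ on $[1,\infty)$. Hence $D_B\asymp\varepsilon^\gamma$, and Eq. (6) yields Eq. (7).

Letting $\varepsilon\to0$ in Eq. (16) at fixed $k<0$ gives $K_c-K_B(\tau)\asymp(1+\tau)^{-a}$ at $\kappa_c$. With Eq. (6), this proves the critical law in (R2).

### 3.4 Long-time limits of the inertial solution

The inertial solution may oscillate, so Eq. (6) alone does not control it pointwise. We use the time-reversal symmetry $JLJ=L^*$, where $J=(-1)^N$. The analogous symmetry was used in Ref. [14] to show that the small eigenvalues of Kramers operators are real.

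For complex $z$ with $\operatorname{Re}z>0$, let $h(z)=(z+L)^{-1}\mathsf v$, and let $h_-$ be its part with odd $N$. Since $J\mathsf v=-\mathsf v$, the resolvent identity and $L+L^*=2\zeta N$ give

$$
\frac{\hat Z(z)-\hat Z(z')}{z-z'}=\langle Jh(\bar z'),h(z)\rangle,\qquad\operatorname{Re}\hat Z(z)=\operatorname{Re}z\,\|h\|^2+\zeta\langle h,Nh\rangle .
$$

The second identity implies $\|h_-\|^2\le|\hat Z|/\zeta$ and $\|h\|^2\le|\hat Z|/\operatorname{Re}z$. The first, with $z'=\bar z$, implies

$$
\|h\|^2=\langle Jh,h\rangle+2\|h_-\|^2\le|\hat Z|\big(1/|\operatorname{Im}z|+2/\zeta\big).
$$

Letting $z'\to z$ gives $|\hat Z'|\le\|h\|^2$, and therefore

$$
|\hat Z'(z)|\le|\hat Z(z)|\big(\sqrt2/|z|+2/\zeta\big).\tag{19}
$$

For $z_i>0$ and real $c_i$, the inequality $\langle Ju,u\rangle\ge-\|u_-\|^2$ applied to $u=\sum c_ih(z_i)$ gives

$$
\sum_{i,l}c_ic_l\frac{\hat Z(z_i)-\hat Z(z_l)}{z_i-z_l}\ge-\frac1\zeta\Big(\sum_i|c_i|\hat Z(z_i)^{1/2}\Big)^2,\tag{20}
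$$

with derivatives on the diagonal. Both inequalities pass from the trees to $Z=K''$.

The transforms of $K$, $K'$ and $\tau K'$ are $\hat Z/z^2$, $\hat Z/z$ and $\hat Z/z^2-\hat Z'/z$. By Plancherel's theorem, Eq. (19) implies, for real $z>0$,

$$
\|\tau K'e^{-z\tau}\|_{L^2}\le3\|Ke^{-z\tau}\|_{L^2}+\frac2\zeta\|K'e^{-z\tau}\|_{L^2}.\tag{21}
$$

Take any solutions $K_n$ with $\zeta_n\ge\zeta_1$ and $\kappa_n\le\kappa_c$, and any $z_n\downarrow0$. Put $R_n(t)=K_n(t/z_n)/\tilde K_n(z_n)$. We claim:

**(C)** *A subsequence of $R_n$ converges locally uniformly on $(0,\infty)$ to a concave nondecreasing function $R$ with $\hat R(1)=1$.*

Equation (10) gives $R_n\le2+t^2/2$. Moreover $\zeta^2\tilde K(z)\ge\zeta^2/(z^2+\zeta z+\kappa_c)\ge c$ for $z\le1$. Equations (10) and (21) then bound $\|tR_n'e^{-t}\|_{L^2}$ uniformly. The Arzelà–Ascoli theorem gives a limit $R$, and the Laplace transforms converge with their derivatives.

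Since $s^2\hat R_n(s)=\hat Z_n(sz_n)/\hat Z_n(z_n)$, Eq. (20) bounds its divided-difference matrices below by $-O(z_n)$. Those of $s^2\hat R(s)$ are thus positive semidefinite. By Loewner's theorem [15, Chs. 6 and 12], a nonnegative $C^1$ function on $(0,\infty)$ with this property has the form $c_0+c_1s+\int s(s+r)^{-1}\omega(dr)$, with $c_0,c_1\ge0$ and a positive measure $\omega$. Hence

$$
R(t)=c_1+c_0t+\int(1-e^{-rt})\,r^{-1}\omega(dr),
$$

which proves (C).

Jensen's inequality gives $R(1)\ge\hat R(1)=1$. Arguing by contradiction, there is therefore a $\tau_1\ge1/\zeta_1$ such that $K(\tau)\ge\frac12\tilde K(1/\tau)$ for all $\tau\ge\tau_1$, $\zeta\ge\zeta_1$ and $\kappa<\kappa_c$. Since $\tilde K(z)\ge1/[z(z+1/D)]$ and $D\le1/\zeta_1$, we obtain

$$
K(\tau)\ge D\tau/4\qquad(\tau\ge\tau_1).\tag{22}
$$

By Eqs. (7) and (22), dominated convergence applies in Eq. (3). So $D$ is continuous in $\kappa<\kappa_c$, with limits $1/\zeta$ at $\kappa=0$ and $0$ at $\kappa_c$. Finally, at fixed $\zeta$ and $\kappa<\kappa_c$, every limit in (C) has $\hat R=s^{-2}$, so $K(\tau)/\tau\to D$. This completes (R2).

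### 3.5 Uniqueness of the master function

Let $\varepsilon\to0$ along any sequence, with arbitrary $\zeta\ge\zeta_1$. By Eq. (16) and concavity, $K_B(t/D_B)\le C(1+t)$, and a subsequence converges to $K_c+g_B(t)$ with $g_B\asymp t^b$ on $(0,1]$. Equation (6) then shows that $\tilde K(D)\asymp1$. It also shows that all limit points of $\tilde K(sD)-K_c$ are $\asymp s^{-b}$ for $s\ge1$.

By (C) with $z_n=D$, a further subsequence of $K(t/D)$ converges to a concave nondecreasing function $\mathcal K=K_c+g$, with $\tilde g(s)\asymp s^{-b}$ for $s\ge1$. Thus $g(0+)=0$. Since $g(t)/e\le\tilde g(1/t)\le g(t)$, we have $g\asymp t^b$ on $(0,1]$.

We pass to the limit in the Laplace transform of Eq. (1), and in Eq. (3) with the help of Eq. (22). Because $\zeta D\to0$, the result is

$$
\kappa_cK_cF(\mathcal K(t))+\kappa_c\int_0^tF(\mathcal K(t-s))\,dg(s)=1,\qquad\kappa_c\int_0^\infty F(\mathcal K)\,dt=1.\tag{23}
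$$

The second equation shows that $g$ is unbounded, hence strictly increasing. As in Section 3.3, the first says that the convex inverse $P=g^{-1}$ satisfies $Q[P]=\Delta$. Here and below $\kappa=\kappa_c$, and the integrals run over $x,y>0$. Equivalently,

$$
V(t):=\iint W(y)\mathbf 1\{P(x)+P(y)\le t\}\,dx\,dy=\Phi(g(t)),\tag{24}
$$

where $H(k)=\int_0^kW$ and $\Phi(k)=kH(k)-\Delta(k)=\lambda wk^2+O(k^3)$. We prove the following uniqueness statement.

**(U)** *Let $P_1,P_2$ be convex and increasing on $[0,2k_*]$, comparable to $k^{1/b}$, and such that $Q[P_i]=\Delta$ on $(0,k_*]$. Then $P_1/P_2$ is constant on $(0,k_*]$.*

Constants may now depend on $k_*$ and the $P_i$. Let $g_i=P_i^{-1}$, extended by zero to negative arguments. Convexity gives $P_i'(k)\le P_i(2k)/k\le CP_i(k)/k$. After rescaling $P_1$, we may assume $\sup_{(0,k_*]}P_1/P_2=1$. Choose $k_n\in(0,k_*]$ with $P_1(k_n)/P_2(k_n)\to1$, and put $t_n=P_1(k_n)$.

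*Closeness propagates backward.* By concavity, $k_nt_n/P_2(k_n)\le g_2(t_n)\le k_n$. Since $\Phi'(k)=O(k)$, Eq. (24) gives $V_1(t_n)-V_2(t_n)=o(k_n^2)$. On the other hand, $V_i(t)=\int W(y)g_i(t-P_i(y))dy$ and $P_1\le P_2$, so

$$
V_1(t_n)-V_2(t_n)\ge\int_0^{k_n}W(y)\,(g_1-g_2)\big(t_n-P_1(y)\big)\,dy\ge\frac{ck_n}{t_n}\int_0^{t_n}(g_1-g_2)\,ds .
$$

Comparing the areas between the two graphs gives

$$
\int_0^{k_n}(P_2-P_1)\,dk\le\int_0^{t_n}(g_1-g_2)\,ds+k_n\big(P_2(k_n)-t_n\big)=o(k_nt_n).
$$

The function $P_2-P_1$ is nonnegative and has Lipschitz constant $O(t_n/k_n)$ on $[0,k_n]$. Therefore

$$
\sup_{[0,k_n]}(P_2-P_1)=o(t_n).\tag{25}
$$

*Closeness propagates forward.* Let $W_\pm$ be the maximum and minimum of $W$ on $[0,k_*]$. Fix $\theta\in(0,1/2)$ and $\Lambda>2+4W_+/W_-$, and set

$$
U=(1-\theta)P_2,\qquad\delta=k_n/\Lambda,\qquad r=\tfrac12\theta P_2(\delta)\le U(\delta).
$$

Since $P_2(\delta)\ge ct_n$, Eq. (25) shows that for large $n$ we have $P_1\ge U-r$ on $[0,\delta]$ and $P_1>U+r$ on $[\delta,k_n]$.

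Suppose there is a first $k\in(k_n,k_*]$ with $P_1(k)=U(k)+r$. Put $t=U(k)$, so that $U(\delta)\le t/4$ by convexity. The subsets

$$
S_U=\{U(x)+U(y)>t\},\qquad S_1=\{P_1(x)+P_1(y)>t+r\}
$$

of $(0,k)^2$ both have weight $\Delta(k)$. Let $\iota=U^{-1}(t-U(\delta)+r)-U^{-1}(t-U(\delta))>0$.

A point of $S_U\setminus S_1$ has exactly one coordinate below $\delta$, and it satisfies $t<U(x)+U(y)\le t+r$. By concavity of $U^{-1}$, its other coordinate lies in an interval of length at most $\iota$. So $S_U\setminus S_1$ has weight at most $2W_+\delta\iota$.

Conversely, take $\delta\le y\le k/2$ and $t-r<U(x)+U(y)\le t$. Then $U(x)>t/4$, so $x>\delta$ and the point lies in $S_1\setminus S_U$. These sections have length at least $\iota$. So $S_1\setminus S_U$ has weight at least $W_-(\Lambda/2-1)\delta\iota>2W_+\delta\iota$. This contradicts the equality of the two weights.

Hence $P_1\ge(1-\theta)P_2$ on $[k_n,k_*]$. Combining this with Eq. (25), and letting $n\to\infty$ and then $\theta\to0$, gives $P_1=P_2$. This proves (U).

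Since $k_*$ is arbitrary, any two limits $\mathcal K$ differ only by a rescaling of time. The second condition in Eq. (23) fixes that scale, so the limit is unique. The convergence is locally uniform by (C), and Eq. (22) controls $f$ at large $t$. This proves Eq. (8).

### 3.6 The von Schweidler series

The formal series is known in MCT [4]. We show that it converges and represents $\mathcal K$.

Write $(u_1\star u_2)(t)=\int_0^tu_1(t-s)\,du_2(s)$, so that Eq. (24) reads $\Phi(g)=H(g)\star g$. With $y=t^b$,

$$
y^i\star y^l=\beta_{il}\,y^{i+l},\qquad\beta_{il}=ib\int_0^1s^{ib-1}(1-s)^{lb}ds\le1 .
$$

Here $\beta_{11}=\lambda$, and $\beta_{1n}$ decreases strictly with $n$. Put $g=y+\varphi$ with $\varphi=\sum_{n\ge2}c_ny^n$. The equation becomes

$$
2\sum_{n\ge2}(\lambda-\beta_{1n})c_ny^{n+1}=\varphi\star\varphi-\lambda\varphi^2+(\text{analytic terms of order}\ge3\text{ in }g).
$$

Both products are submultiplicative in the norm $\sum|c_n|r^n$. The operator on the left has an inverse of norm $O(1/r)$, because $\lambda-\beta_{1n}\ge\lambda-\beta_{12}>0$. On the ball $\|\varphi\|\le Ar^2$, the right side has norm $O(r^3+A^2r^4)$ and Lipschitz constant $O((1+A)r^2)$. For large $A$ and then small $r$, the contraction principle gives a convergent solution.

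Since $b<1$, this solution is increasing and concave near $t=0$. By (U), it agrees there with $\mathcal K-K_c$ after a rescaling of time.

Finally, $\mathcal K$ determines $K_c$ and $b$, whatever the unit of time. Equations (4) and (5) then give $\nu=(1-K_c)^2/(2\lambda-1)$, and the relation $1-K_c=\nu\mu K_c/(1+\mu K_c)$ gives $\mu$. This completes (R3).

### 3.7 Fragile liquids and strong liquids

Table 1 lists rounded values of the formulas (4) and (5) for the deeply supercooled parameters of Ref. [3]. The couplings found numerically in Ref. [2], $11.595$ for (F) and $18.430$ for (S), lie below $\kappa_c$, as (R2) requires.

**Table 1.** Critical quantities for the two types of liquids.

| type | $\mu$ | $\nu$ | $e^{-K_c}$ | $\kappa_c$ | $\lambda$ | $a$ | $b$ | $\gamma$ |
|---|---|---|---|---|---|---|---|---|
| fragile | 1.8 | 2.230 | 0.763 | 11.7 | 0.619 | 0.357 | 0.78 | 2.04 |
| strong | 3.2 | 2.451 | 0.850 | 20.2 | 0.643 | 0.349 | 0.74 | 2.11 |

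For $\nu\ge2$ and any $\mu$, Eq. (4) gives $\lambda<3/4$. Hence $b>1/2$, $a>1/4$ and $\gamma<3$. This has two consequences for Ref. [3].

First, the von Schweidler exponents $0.3064$ and $0.2779$, which were used there to fix $\nu$, are not the asymptotic exponents of the resulting equation for any $\mu$.

Second, the simulation data were fitted there by $D\propto(1-T_c/T)^{\gamma_{\rm fit}}$, with $\gamma_{\rm fit}=4.317$ for (F) and $4.563$ for (S). Suppose this law is continued to $T_c$ with $\mu$ fixed and $\zeta$ bounded away from zero and infinity. Equation (7) then forces $1-\kappa/\kappa_c\asymp(1-T_c/T)^{\gamma_{\rm fit}/\gamma}$, with a power of about $2.1$ for (F) and $2.2$ for (S). A coupling $\kappa(T)$ that crosses $\kappa_c$ with nonzero slope cannot produce these exponents asymptotically. This does not exclude good fits over a finite range of temperature.

## 4 Summary

We have proved that the scaled TMCT equation with the simplified memory function has a universal $\alpha$-relaxation limit. Near $\kappa_c$, solutions with the same $(\mu,\nu)$ collapse onto one curve as functions of $D\tau$, even if their diffusion and friction coefficients differ. Solutions with different $(\mu,\nu)$ have different limits, so the fragile and strong parameters define distinct classes. We have also proved the critical law and the power law for $D$ directly from the initial-value problem. At every $\kappa<\kappa_c$, inertia lowers $D$ by at most the factor $1+(1+\mu\nu)/\zeta^2$.

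These results concern Eq. (1), and whether a given liquid obeys it remains an empirical question. The power laws in (R2) are two-sided bounds, and we have not proved that their amplitudes converge. Nor have we proved that $\kappa$ is unique at a fixed nonzero $D$, although Eq. (8) holds for every choice.
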